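\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\VV}{\mathbb V}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Eigenvalue clusters: optimal conditions]{Eigenvalue Clusters of the Perturbed Landau Hamiltonian: Optimal Conditions on the Potential}
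\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski, Raikov and Villegas-Blas showed that the high energy eigenvalue clusters of the Landau Hamiltonian, perturbed by a continuous potential $V$ with $|V|\le C\jap x^{-\rho}$, $\rho>1$, are distributed like the Radon transform of $V$. We give a necessary and sufficient condition for a majorant to be allowed in place of $\jap x^{-\rho}$. For majorants which vary by a bounded factor on unit discs, the condition is that the corresponding classical limit holds; for general majorants the classical limit is not enough. We deduce sharp explicit hypotheses. In particular, for $1<p<\infty$ the asymptotics hold for all $V\in L^p(\R^2)$ if and only if $p\le 3/2$, and the exact threshold is the Lorentz space $L^{3/2,3}$. We also find the density of the clusters in the borderline case $\rho=1$.
\end{abstract}

\maketitle

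{\bf Keywords}: Landau Hamiltonian, eigenvalue clusters, Radon transform, Berezin--Toeplitz operators, Lorentz spaces

{\bf Mathematics Subject Classification}: 35P20, 35J10, 47B35, 81Q10

\section{Introduction and main results}

\subsection{Introduction}
Let
$$H_0=(-i\nabla-A)^2,\qquad A(x)=\tfrac B2(-x_2,x_1),\quad B>0,$$
be the Landau Hamiltonian in $L^2(\R^2)$. Its spectrum is formed by the infinitely degenerate eigenvalues $\lambda_q=B(2q+1)$, $q=0,1,2,\dots$; let $P_q$ be the corresponding eigenprojections.

Denote by $\cV$ the linear space of real measurable functions $V$ on $\R^2$ such that
\begin{equation}\label{A1}
\int_{\{|V|>\eps\}}|V|\,dx<\infty\quad\text{for every }\eps>0 .
\end{equation}
We call $V\in\cV$ \emph{admissible} if it is also infinitesimally form bounded:
\begin{equation}\label{A2}
\lim_{E\to\infty}\norm{|V|^{1/2}(-\Delta+E)^{-1/2}}=0 .
\end{equation}
Functions in $L^p$, $1<p<\infty$, bounded functions which tend to zero at infinity, and their sums are admissible. By the diamagnetic inequality, \eqref{A2} remains true with $H_0$ in place of $-\Delta$. Together with \eqref{A1}, this makes $V$ form compact relative to $H_0$. So the form sum $H=H_0+V$ has essential spectrum $\{\lambda_q\}$, and its discrete eigenvalues form clusters around these points. For $s>0$, let $N_q^\pm(s)$ be the number of eigenvalues $\lambda$ of $H$, with multiplicity, such that
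$$s\lambda_q^{-1/2}<\pm(\lambda-\lambda_q)<B .$$

Let $\T$ be the unit circle, of length $2\pi$, and write $\omega^\perp=(-\omega_2,\omega_1)$. Put
$$\wt V(\omega,b)=\frac1{2\pi}\int_\R V(b\omega+t\omega^\perp)\,dt,\qquad
\mu^\pm(s)=\frac1{2\pi}\bigl|\{(\omega,b)\in\T\times\R:\ \pm B\wt V(\omega,b)>s\}\bigr| .$$
We say that $V$ \emph{obeys the Radon law} if $V$ is integrable over almost every line, $\mu^\pm(s)<\infty$ for all $s>0$, and
\begin{equation}\label{law}
\lim_{q\to\infty}\lambda_q^{-1/2}N_q^\pm(s)=\mu^\pm(s)
\end{equation}
at all points of continuity of $\mu^\pm$. This implies
\begin{equation}\label{trace}
\lim_{q\to\infty}\lambda_q^{-1/2}\Tr\varrho\bigl(\lambda_q^{1/2}(H-\lambda_q)\bigr)=\frac1{2\pi}\int_\T\int_\R\varrho(B\wt V(\omega,b))\,db\,d\omega,\qquad \varrho\in C_0^\infty(\R\setminus\{0\}).
\end{equation}
The main theorem of Pushnitski, Raikov and Villegas-Blas \cite[Theorem 1.3]{PRV} is \eqref{trace} for continuous $V$ satisfying
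\begin{equation}\label{rho}
|V(x)|\le C\jap x^{-\rho},\qquad \jap x=(1+|x|^2)^{1/2},
\end{equation}
with $\rho>1$. The aim of this paper is to find all majorants that can take the place of the right hand side of \eqref{rho}.

\subsection{Main results}\label{s:main}
We write $W_{>R}=W\one_{\{|x|>R\}}$ and $W_{\le R}=W-W_{>R}$. For a compact self-adjoint operator $T$, let $n_+(s;T)$ be the number of its eigenvalues greater than $s>0$. A function $W\ge0$ will be called \emph{moderate} if, for some $C_0$,
\begin{equation}\label{mod}
W(x)\le C_0W(y)\quad\text{whenever }|x-y|\le1 .
\end{equation}
Let $\jap V(c,r)$ be the mean of $V$ over the circle with centre $c$ and radius $r$, and let $r_q=\lambda_q^{1/2}/B$. We say that $V$ \emph{obeys the classical law} if the definition of the Radon law is satisfied with $N_q^\pm(s)$ replaced by
\begin{equation}\label{class}
\frac B{2\pi}\bigl|\{c\in\R^2:\ \pm\jap V(c,r_q)>s\lambda_q^{-1/2}\}\bigr| .
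\end{equation}

\begin{theorem}\label{T1}
For an admissible $W\ge0$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $W$ obeys the Radon law;
\item every real measurable $V$ with $|V|\le W$ obeys the Radon law;
\item for every $s>0$,
$$\lim_{R\to\infty}\limsup_{q\to\infty}\lambda_q^{-1/2}\,n_+\bigl(s;\lambda_q^{1/2}P_qW_{>R}P_q\bigr)=0 .$$
\end{enumerate}
If $W$ is moderate, they are also equivalent to each of the following:
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item $W$ obeys the classical law;
\item for every $s>0$,
$$\lim_{R\to\infty}\limsup_{q\to\infty}r_q^{-1}\bigl|\{c\in\R^2:\ r_q\jap{W_{>R}}(c,r_q)>s\}\bigr|=0 .$$
\end{enumerate}
\end{theorem}

Next we give explicit hypotheses. Let $W^*$ be the non-increasing rearrangement of $|W|$ on $(0,\infty)$. The Lorentz space $L^{3/2,3}(\R^2)$, which strictly contains $L^{3/2}(\R^2)$, is defined by
$$\norm W_{3/2,3}^3:=\int_0^\infty uW^*(u)^3\,du<\infty .$$

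\begin{theorem}\label{T2}
Let $V$ be admissible and $|V|\le W_1+W_2+W_3$, where $W_j\ge0$ and
\begin{enumerate}[\rm(i)]
\item $W_1\in L^1+L^{3/2,3}$;
\item $W_2(x)=g(|x|)$ with $g$ bounded, non-increasing, and $\int_0^\infty g(r)\,dr<\infty$;
\item $\wt W_3\in L^2(\T\times\R)$.
\end{enumerate}
Then $V$ obeys the Radon law; in particular, \eqref{trace} holds.
\end{theorem}

Each of the three hypotheses is sharp, and the word ``moderate'' cannot be removed from Theorem~\ref{T1}:

\begin{theorem}\label{T3}
Each of the following classes contains a bounded admissible potential $V\ge0$ such that $\limsup_{q\to\infty}\lambda_q^{-1/2}N_q^+(s)=\infty$ for some $s>0$:
\begin{enumerate}[\rm(i)]
\item the potentials with $V^*\le U$, for any given bounded $U$ which decreases to zero and has $\int_0^\infty uU(u)^3du=\infty$;
\item the potentials with $V(x)\le g(|x|)$, for any given bounded $g$ which decreases to zero and has $\int_0^\infty g(r)\,dr=\infty$;
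\item the moderate potentials with $\wt V\in L^\ell(\T\times\R)$ for all $2<\ell\le\infty$;
\item the smooth potentials which tend to zero at infinity and obey the classical law.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Theorem~\ref{T2} covers every real $V\in L^p$ with $1<p\le3/2$, with no continuity or pointwise decay. Theorem~\ref{T3}(i) with $U(u)=(1+u)^{-2/3}$ shows that no $p>3/2$ is allowed.
\item For $V\ge0$, a finite second moment of the limiting measure guarantees the Radon law. Finiteness of all moments of order greater than two does not.
\item Theorem~\ref{T1} is a complete criterion for potentials of one sign and for majorants. For an individual sign-changing $V$ it gives only a sufficient condition, since cancellations are not used.
\end{enumerate}
\end{remark}

If \eqref{rho} holds only with $\rho\le1$, the Radon transform may diverge and another scaling is needed. The case $0<\rho<1$ was treated by Lungenstrass and Raikov \cite{LR} for smooth symbols, and the case $\rho=1$ was left open there. The next theorem includes it, and needs no smoothness.

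\begin{theorem}\label{T4}
Let $V$ be real and measurable and satisfy \eqref{rho} with $0<\rho<2$. Assume that $t^\rho V(t\,\cdot)\to\VV$ as $t\to\infty$, in the sense of distributions on $\R^2\setminus\{0\}$. Then for all $\varrho\in C_0^\infty(\R\setminus\{0\})$,
$$\lim_{q\to\infty}\lambda_q^{-1}\Tr\varrho\bigl(\lambda_q^{\rho/2}(H-\lambda_q)\bigr)=\frac1{2\pi B}\int_{\R^2}\varrho\bigl(B^\rho\jap\VV(c,1)\bigr)\,dc .$$
\end{theorem}

For $1<\rho<2$ this describes eigenvalues much closer to $\lambda_q$ than those seen by \eqref{trace}.

\subsection{Method of proof}
A dilation turns $H$ into $B$ times the operator with unit field and potential $B^{-1}V(B^{-1/2}\cdot)$, and all the statements above are covariant under it. \emph{From now on $B=1$ and $k=\lambda_q^{1/2}=r_q$.} For $V\in\cV$ put $I_kV(c)=k\jap V(c,k)$ and
\begin{gather*}
\cQ_q(s;V)=k^{-1}n_+(s;kP_qVP_q),\qquad \cC_q(s;V)=(2\pi k)^{-1}|\{I_kV>s\}|,\\
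\nu(s;V)=(2\pi)^{-1}|\{\wt V>s\}| .
\end{gather*}
The last quantity is defined if $V$ is integrable over almost every line, and also if $V\ge0$, the value $\wt V=+\infty$ being allowed.

The argument of \cite{PRV} is based on moments, which need not exist here. We work with counting functions throughout. The first step removes the other Landau levels.

\begin{lemma}\label{L:red}
Let $V$ be admissible. There is a sequence $\eta_q\to0$ such that, for all large $q$ and all $z\in(0,1)$, the number of eigenvalues of $\pm(H-\lambda_q)$ in $(z,1)$ lies between
$$n_+\bigl(z;P_q(\pm V-\eta_q|V|)P_q\bigr)\quad\text{and}\quad n_+\bigl(z;P_q(\pm V+\eta_q|V|)P_q\bigr).$$
\end{lemma}

The analytic core of the paper consists of three bounds which are uniform in $q$.

\begin{theorem}\label{T:tech}
Let $0\le W\in\cV$. For all $q\ge0$ and $s>0$:
\begin{enumerate}[\rm(i)]
\item $\cQ_q(s;W)\le Cs^{-3}\norm W_{3/2,3}^3$;
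\item $\cQ_q(s;W)\le Cs^{-2}\norm{\wt W}^2_{L^2(\T\times\R)}$;
\item if $W$ is moderate, then $C^{-1}\cC_q(Cs;W)\le\cQ_q(s;W)\le C\,\cC_q(s/C;W)$.
\end{enumerate}
The constant is absolute in {\rm(i)} and {\rm(ii)}, and depends only on $C_0$ in {\rm(iii)}.
\end{theorem}

This is proved in Section~\ref{s2}. In Section~\ref{s3} we prove Lemma~\ref{L:red}, show that $\cQ_q$ and $\cC_q$ converge exactly when the tail of the potential is negligible, and deduce Theorems~\ref{T1} and~\ref{T2}. The asymptotics for $V\in C_0^\infty$ are taken from \cite{PRV}. Theorems~\ref{T3} and~\ref{T4} are proved in Sections~\ref{s4} and~\ref{s5}.

\subsection{Semiclassical interpretation}
The classical orbits of energy $\lambda_q$ are circles of radius $r_q$, and \eqref{class} is the phase volume of those on which the averaged perturbation exceeds $s\lambda_q^{-1/2}$ in the given direction. It was observed in \cite[Section 1.4]{PRV} that under \eqref{rho} with $\rho>1$, the quantum and classical limits coincide. Theorem~\ref{T1} shows that for moderate potentials each of them implies the other. The Radon law then fails only if too many orbits collect a sizeable contribution from far away. This can happen even if straight lines do not notice it, as in Theorem~\ref{T3}(iii). The failure in Theorem~\ref{T3}(iv) has no classical counterpart: the potential oscillates at the scale of the wavelength and couples many orbits resonantly.

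\subsection{Related results}
\subsubsection{Eigenvalue clusters}
The subject goes back to Weinstein \cite{W}. For the Landau Hamiltonian, smooth compactly supported potentials were studied in \cite{KP}, short-range ones in \cite{PRV}, and long-range ones in \cite{LR}; a joint limit $B,q\to\infty$ is the subject of \cite{HPUV}. Cuenin \cite{Cu} found sharp bounds on the width of the clusters for $L^p$ potentials. His bound for $p=3/2$ is $O(\lambda_q^{-1/3})$, which exceeds the scale in \eqref{law}. To our knowledge, the distribution inside the clusters has not been determined before for such potentials. Comparisons of the type of Lemma~\ref{L:red} are familiar for fixed $q$; see \cite{RW}.

\subsubsection{Restriction estimates and Toeplitz operators}
Sharp Lebesgue space bounds for $P_q$ are due to Koch and Ricci \cite{KR} and to Jeong, Lee and Ryu \cite{JLR}. Frank and Sabin \cite{FS} proved the Stein--Tomas inequality in Schatten classes, and Ghosh and Swain \cite{GS} applied their method to $P_q$. Theorem~\ref{T:tech}(i) is a weak type bound of this kind in the larger space $L^{3/2,3}$. It is a quantum analogue of Christ's estimate $L^{3/2,3}\to L^3$ for the Radon transform \cite{Ch}. Its proof uses the usual restricted weak type splitting (cf.\ \cite{BS}) and a summation over level sets as in \cite{KT}. The proof of Theorem~\ref{T:tech}(iii) uses a variant of the reduction to the lowest Landau level from \cite{BPR}, and a sampling argument of Luecking's type \cite{Lu}.

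\subsubsection{The Mizohata--Takeuchi conjecture}
Cairo \cite{Ca} showed that weighted $L^2$ norms of Fourier extensions are not controlled by the line integrals of the weight. The idea behind Theorem~\ref{T3}(iv), a weight whose frequencies are generic sums of chords of a circle, is hers. We realise it as a Riesz product of the phases of Landau states.

\section{Analysis of $P_qWP_q$ and proof of Theorem~\ref{T:tech}}\label{s2}

\subsection{Kernel estimates}
Let $n(s;T)$ be the number of singular values of $T$ greater than $s$, and let $\norm T_2$ be the Hilbert--Schmidt norm. The quasinorm $\norm T_{3,w}=\sup_ss\,n(s;T)^{1/3}$ is equivalent to a norm. The kernel of $P_j$ is bounded by its diagonal value $1/2\pi$. Hence $P_qVP_q$ has trace norm at most $\norm V_{L^1}/2\pi$, and is compact for $V\in\cV$.

For $a\in L^1(\R)$ put $\hat a(x)=\int a(t)e^{-itx}dt$ and
$$\Lambda(a)=\int a(t)e^{it(\lambda_q-H_0)}dt=\sum_j\hat a(\lambda_j-\lambda_q)P_j .$$
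Fix an even $\theta\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and set $\theta_\tau(t)=\theta(t/\tau)$. Fix also $a_0\in C_0^\infty(-1,1)$ with $\hat a_0\ge0$ and $\hat a_0(0)=1$. Define
$$F=\Lambda(a_0),\qquad F_\tau=\Lambda(a_0\theta_\tau),\qquad F^\tau=F-F_\tau .$$
Then $0\le P_q\le F$, so that for $0\le W\in\cV$ and $G=W^{1/2}$,
\begin{equation}\label{dom}
n_+(s;P_qWP_q)=n(s;GP_qG)\le n(s;GFG).
\end{equation}
Working with $F$ avoids the caustic of the kernel of $P_q$ at $|x-y|=2k$.

\begin{lemma}\label{L:ker}
{\rm(i)} Let $a\in C^1(\R\setminus\{0\})$ vanish for $|t|\ge1$, and let $|a(t)|+|ta'(t)|$ be bounded. Then for all $\tau>0$ the kernel of $\Lambda(a(1-\theta_\tau))$ is bounded by $C_ak^{-1}\tau^{-1/2}$.

{\rm(ii)} $|F(x,y)|\le C\min\{1,(k|x-y|)^{-1/2}\}$.
\end{lemma}

\begin{proof}
Let $r=|x-y|$. By Mehler's formula (see \cite{AHS}), the kernel of $e^{it(\lambda_q-H_0)}$ equals, up to a unimodular factor independent of $t$,
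$$\frac{e^{i\phi(t)}}{4\pi\sin t},\qquad \phi(t)=k^2t+\frac{r^2}4\cot t .$$
Here $\phi'=k^2-r^2/(4\sin^2t)$ and $\phi''=r^2\cos t/(2\sin^3t)$. By symmetry it suffices to treat $t>0$. Split $(0,1]$ into dyadic intervals $[\sigma,2\sigma]$. On such an interval, the supremum and the variation of $a(1-\theta_\tau)/\sin t$ are $O(1/\sigma)$, uniformly in $\tau$.

If $r\le k\sin\sigma$, then $\phi'$ is monotone and $\phi'\ge3k^2/4$. Otherwise $\phi''\ge ck^2/\sigma$. In both cases van der Corput's lemma \cite[Chapter VIII]{St} bounds the integral of $e^{i\phi}$ over any subinterval by $C\sigma^{1/2}/k$; in the first case we use $\min\{\sigma,k^{-2}\}\le\sigma^{1/2}/k$. So $[\sigma,2\sigma]$ contributes $O(k^{-1}\sigma^{-1/2})$. Only $\sigma\ge\tau/4$ occur, which gives (i).

If $\sigma\le r/8k$, then $|\phi'|\ge cr^2/\sigma^2$ and the contribution is $O(\sigma/r^2)$. Summing, we get $|F^\tau(x,y)|\le C((kr)^{-1}+(kr)^{-1/2})$ uniformly in $\tau$. As $F^\tau\to F$ in norm when $\tau\to0$, the same bound holds for $F$. Finally, $2\pi|F(x,y)|\le\sum_j\hat a_0(\lambda_j-\lambda_q)\le C$.
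\end{proof}

By (ii) and dominated convergence, $\norm{GFG}_2\to0$ if $G^2\in L^1$. Hence
\begin{equation}\label{small}
\lim_{q\to\infty}\norm{P_qWP_q}=0\qquad\text{for all }0\le W\in\cV .
\end{equation}

\subsection{Proof of Theorem~\ref{T:tech}(i) and (ii)}
By \eqref{dom} and Lemma~\ref{L:ker}(ii),
$$\cQ_q(s;W)\le ks^{-2}\norm{GFG}_2^2\le Cs^{-2}\iint\frac{W(x)W(y)}{|x-y|}\,dx\,dy .$$
In polar coordinates for $y-x$, the double integral is seen to equal $2\pi^2\norm{\wt W}_{L^2}^2$. This proves (ii). For (i) we begin with characteristic functions.

\begin{lemma}\label{L:sets}
For any sets $E,E'\subset\R^2$ of finite measure,
\begin{equation}\label{sets}
n(s;\one_{E'}F\one_E)\le Ck^{-2}s^{-3}|E|^{5/4}|E'|^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{L:ker}(i) gives
\begin{equation}\label{HS}
n(s;\one_{E'}F^\tau\one_E)\le s^{-2}\norm{\one_{E'}F^\tau\one_E}_2^2\le Ck^{-2}\tau^{-1}s^{-2}|E||E'| .
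\end{equation}
Since $\norm{F_\tau}\le C\tau$, we may choose $\tau=cs$ so that $\norm{F_\tau}\le s/2$. Then \eqref{HS} yields \eqref{sets} for $E'=E$. In view of \eqref{dom}, it follows that
\begin{equation}\label{diag}
\norm{\one_EP_j\one_E}_{3,w}\le C\lambda_j^{-1/3}|E|^{2/3}\qquad\text{for all }j\ge0 .
\end{equation}

Write $F_\tau=\sum_jf_jP_j$. Integration by parts gives $|f_j|\le C\tau'(1+\tau'|j-q|)^{-2}$, where $\tau'=\min\{\tau,1\}$. We claim that
$$\sum_j|f_j|^2\lambda_j^{-1/3}\le C\tau\lambda_q^{-1/3}.$$
For the terms with $j\ge q/2$ this follows from $\sum|f_j|^2\le C\tau'$. The other terms add up to at most $C\tau'^2(1+\tau'\lambda_q)^{-4}\lambda_q^{2/3}\le C\tau'\lambda_q^{-1/3}$. Now \eqref{diag} and the triangle inequality give $\norm{\one_EF_\tau^*F_\tau\one_E}_{3,w}\le C\tau k^{-2/3}|E|^{2/3}$, that is,
$$n(s;F_\tau\one_E)\le C\tau^3k^{-2}s^{-6}|E|^2 .$$
Add this to \eqref{HS}, use $n(2s;S+T)\le n(s;S)+n(s;T)$, and take $\tau=s(|E'|/|E|)^{1/4}$.
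\end{proof}

Let $W\in L^{3/2,3}$. For $j\in\mathbb Z$ put $h_j=W^*(2^j)$, $E_j=\{h_{j+1}<W\le h_j\}$ and $\alpha_j=4^jh_j^3$. The sets $E_j$ are disjoint and cover $\{W>0\}$ up to a null set. Also $|E_j|\le2^{j+1}$ and $\sum\alpha_j\le C\norm W_{3/2,3}^3$. Let $T_{ij}=G\one_{E_i}F\one_{E_j}G$. Applying \eqref{sets} to $T_{ij}$ or to its adjoint, we get
$$n(s;T_{ij})\le Ck^{-2}s^{-3}(\alpha_i\alpha_j)^{1/2}\,2^{-|i-j|/4}.$$
For fixed $d$, the operator $T_d=\sum_iT_{i,i+d}$ is an orthogonal sum, so the counting functions of its terms add. By the Cauchy--Schwarz inequality,
$$\norm{T_d}_{3,w}^3\le Ck^{-2}2^{-|d|/4}\sum_j\alpha_j .$$
Summing over $d$ gives $\norm{GFG}_{3,w}\le Ck^{-2/3}\norm W_{3/2,3}$. By \eqref{dom}, this proves (i). \qed

\subsection{Reduction to the lowest Landau level}
The magnetic translations $(t_cu)(x)=e^{ic^\perp\cdot x/2}u(x-c)$ commute with $H_0$. Put
$$\psi_q(x)=\frac{(x_1-ix_2)^qe^{-|x|^2/4}}{(2\pi2^qq!)^{1/2}},\qquad \psi_{q,c}=t_c\psi_q,\qquad\gamma_q=|\psi_q|^2 .$$
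The $\psi_{q,c}$ are the standard coherent states. They are unit vectors in $\Ran P_q$ and satisfy $|\jap{\psi_{q,c},\psi_{q,c'}}|=e^{-|c-c'|^2/4}$. We have $\gamma_q(x)=p_q(|x|)/(2\pi|x|)$, where $p_q(r)=r^{2q+1}e^{-r^2/2}/(2^qq!)$ is a probability density on $(0,\infty)$. It has its maximum at $r=k$, and $(\log p_q)''=-1-k^2/r^2$. By Stirling's formula,
\begin{equation}\label{pq}
p_q(k+u)\le Ce^{-u^2/2},\qquad p_q(k+u)\to\pi^{-1/2}e^{-u^2}\quad(q\to\infty),
\end{equation}
the convergence being locally uniform in $u$.

We recall \cite[Corollary 2.13]{PRV}. For $V\in L^1+L^\infty$, the operator $P_qVP_q$ on $\Ran P_q$ is unitarily equivalent to the operator in $L^2(\R)$ with Weyl symbol $V^\flat*\Psi_q$. Here $V^\flat(x)=V(-x_2,-x_1)$, and the radial function $2\pi\Psi_q$ is the Wigner function of the $q$th Hermite function.

\begin{lemma}\label{L:LLL}
For $V\in L^1+L^\infty$, the operator $P_q(V*\gamma_0)P_q$ on $\Ran P_q$ is unitarily equivalent to $P_0(V*\gamma_q)P_0$ on $\Ran P_0$.
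\end{lemma}

\begin{proof}
By Moyal's identity, $2\pi(\Psi_0*\Psi_q)(x)$ is the squared modulus of the scalar product of the $q$th Hermite function with the Gaussian centred at the phase space point $x$. This equals $e^{-|x|^2/2}(|x|^2/2)^q/q!$. So $\Psi_0*\Psi_q=\gamma_q$, and both operators have the symbol $V^\flat*\Psi_0*\Psi_0*\Psi_q$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:tech}(iii)}
Here all constants, including those implied by $\asymp$, depend only on $C_0$. A moderate $W\in\cV$ is bounded and tends to zero at infinity, and $W(x)\le C_0^{1+|x-y|}W(y)$. Hence $W*\gamma_0\asymp W$. Also, $\jap W(c,r)$ and $\jap W(c,k)$ differ at most by the factor $C_0^{1+|r-k|}$. By \eqref{pq},
$$k(W*\gamma_q)(c)=k\int_0^\infty p_q(r)\jap W(c,r)\,dr\asymp I_kW(c)=:f(c).$$
The function $f$ satisfies \eqref{mod} and tends to zero at infinity. By Lemma~\ref{L:LLL} and the min-max principle, it remains to show that
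\begin{equation}\label{fock}
C^{-1}|\{f>Cs\}|\le n_+(s;P_0fP_0)\le C|\{f>s/C\}| .
\end{equation}
Let $u\in\Ran P_0$, and let $\norm u_m$ be its $L^2$ norm on the unit disc centred at $m$. Then $|\jap{u,\psi_{0,m}}|^2=2\pi|u(m)|^2$. Moreover, $|u(m+y)|e^{|y|^2/4}$ is the modulus of an entire function of $y_1+iy_2$, so Cauchy's estimates give
\begin{equation}\label{cauchy}
|u(m)|\le C\norm u_m,\qquad |u(m+y)|\le|u(m)|+C|y|\,\norm u_m\quad(|y|\le\tfrac12).
\end{equation}

For the upper bound, let $\delta\le\frac12$ and tile the plane by squares centred at the points $m\in\delta\mathbb Z^2$. By \eqref{cauchy} and \eqref{mod},
$$\int f|u|^2\le2C_0\delta^2\sum_mf(m)|u(m)|^2+C\delta^2\int f|u|^2 .$$
Fix $\delta$ so that the last term can be absorbed. If $u(m)=0$ at all lattice points with $f(m)>s$, we obtain $\int f|u|^2\le Cs\delta^2\sum\norm u_m^2\le Cs\norm u^2$. The number of these linear conditions is at most $\delta^{-2}|\{f>s/C_0\}|$. This gives the upper bound in \eqref{fock}.

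For the lower bound, fix $D\ge2$ so large that the Gram matrix of $\{\psi_{0,m}\}$ over any $D$-separated set is at least $\frac12$. Let $Z$ be a maximal $D$-separated subset of $\{f>s\}$. Then $\#Z\ge|\{f>s\}|/(\pi D^2)$, and by \eqref{cauchy},
$$\int f|u|^2\ge C_0^{-1}s\sum_{m\in Z}\norm u_m^2\ge cs\sum_{m\in Z}|\jap{u,\psi_{0,m}}|^2 .$$
The non-zero eigenvalues of the last sum, as a quadratic form, are those of the Gram matrix. So $n_+(cs/4;P_0fP_0)\ge\#Z$. \qed

\section{Proof of Lemma~\ref{L:red} and Theorems~\ref{T1} and~\ref{T2}}\label{s3}

\subsection{Resolvent estimates}
Let $V$ be admissible and $G=|V|^{1/2}$. For $-1\le z\le1$ put
$$R_q(z)=\sum_{j\ne q}\frac{P_j}{\lambda_j-\lambda_q-z},\qquad K_q(z)=GR_q(z)G .$$

\begin{lemma}\label{L:res}
$\sup_{|z|\le1}\norm{K_q(z)}\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Write $G=G_1+G_2$, where $G_1=G\one_{\{G>\eps\}}\in L^2$. By \eqref{small},
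$$\omega_q:=\sum_{j\ne q}|j-q|^{-2}\norm{G_1P_jG_1}\to0 .$$
Since $\norm{R_q(z)}\le1$ and $\norm{R_q(z)G_1}^2\le\omega_q$, the terms of $K_q(z)$ that contain $G_2$ have total norm at most $\eps^2+2\eps\omega_q^{1/2}$. So it suffices to treat $G_1R_q(z)G_1$.

Put $b_\tau(t)=\frac i2\sign(t)\theta_\tau(t)$. Then
$$\hat b_\tau(x)=\int_0^\infty\theta_\tau(t)\sin(tx)\,dt=\frac{1-\varphi(\tau x)}x,\qquad\varphi(y)=-\int_0^\infty\theta'(t)\cos(ty)\,dt,$$
and $\varphi$ is a Schwartz function. Fix $M\ge1$, let $\tau=M/k^2\le\frac12$, and write
$$R_q(z)=\bigl(R_q(z)-\Lambda(b_1)\bigr)+\Lambda\bigl(b_1(1-\theta_\tau)\bigr)+\Lambda(b_\tau).$$
The first term is $\sum_{j\ne q}c_jP_j$ with $|c_j|\le C|j-q|^{-2}$, so it contributes $O(\omega_q)$. By Lemma~\ref{L:ker}(i), the second has kernel bounded by $CM^{-1/2}$, so it contributes at most $CM^{-1/2}\norm{G_1}_{L^2}^2$. For the third, $|\hat b_\tau(x)|\le C\min\{\tau,|x|^{-1}\}$ gives
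$$|\hat b_\tau(\lambda_j-\lambda_q)|\le CM(\lambda_j+k^2)^{-1}.$$
Its contribution is thus at most $CM\norm{G(H_0+k^2)^{-1/2}}^2$, which tends to zero by \eqref{A2}. Let $q\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:red}}
Write $V=GJG$, where $J=\pm1$, and let $\eta_q=2\sup_{|z|\le1}\norm{K_q(z)}$. For large $q$ the operator $J+K_q(z)$ is invertible, and its inverse differs from $J$ by at most $\eta_q$ in norm. So the compact self-adjoint operator
$$M(z)=(GP_q)^*(J+K_q(z))^{-1}GP_q$$
satisfies
\begin{equation}\label{sand}
P_q(V-\eta_q|V|)P_q\le M(z)\le P_q(V+\eta_q|V|)P_q .
\end{equation}
By the Birman--Schwinger principle, for $0<|z|<1$,
$$\dim\Ker(H-\lambda_q-z)=\dim\Ker\bigl(J+K_q(z)-z^{-1}GP_qG\bigr)=\dim\Ker(M(z)-z).$$
Since $K_q'(z)\ge0$, we have $M'(z)\le0$. Let $m_1(z)\ge m_2(z)\ge\dots$ be the positive eigenvalues of $M(z)$, completed by zeros. They are continuous and non-increasing in $z$. By \eqref{sand} and \eqref{small}, $m_i(1)<1$ for large $q$. Thus the equation $m_i(z')=z'$ has one solution in $(z,1)$ if $m_i(z)>z$, and none otherwise. So $H-\lambda_q$ has exactly $n_+(z;M(z))$ eigenvalues in $(z,1)$, and \eqref{sand} gives the claim. For the other sign, apply the same argument to $-M(-z)$. \qed

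\subsection{Convergence of the counting functions}
Each of the functions $X=\cQ_q,\cC_q,\nu$ is non-decreasing in $V$, satisfies $X(as;aV)=X(s;V)$ for $a>0$, and obeys
\begin{equation}\label{weyl}
X(s+t;V+V')\le X(s;V)+X(t;V'),\qquad X(s;V)\le\frac{\norm V_{L^1}}{2\pi s}.
\end{equation}
For $\cQ_q$ these are Weyl's inequality and the trace norm bound. For $\cC_q$ and $\nu$, the second inequality follows from Fubini's theorem and Chebyshev's inequality.

Now let $X_q$ denote either $\cQ_q$ or $\cC_q$. Call $V\in\cV$ \emph{$X$-regular} if it is integrable over almost every line and, for both signs and all $0<s'<s<s''$,
$$\nu(s'';\pm V)\le\liminf_{q\to\infty}X_q(s;\pm V)\le\limsup_{q\to\infty}X_q(s;\pm V)\le\nu(s';\pm V)<\infty .$$
This is the same as convergence at the points of continuity of $\nu$; in particular, $\cC$-regularity is the classical law. Call $0\le W\in\cV$ \emph{$X$-tight} if
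$$\lim_{R\to\infty}\limsup_{q\to\infty}X_q(s;W_{>R})=0\qquad\text{for every }s>0 .$$
Conditions (c) and (e) of Theorem~\ref{T1} are $\cQ$-tightness and $\cC$-tightness. By \eqref{weyl}, sums and non-negative minorants of $X$-tight functions are $X$-tight, and so is every non-negative integrable function.

\begin{proposition}\label{P:tight}
Let $V\in\cV$.
\begin{enumerate}[\rm(i)]
\item If $|V|$ is $X$-tight, then $V$ is $X$-regular.
\item If $V\ge0$ is $X$-regular, then it is $X$-tight.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We first note an approximation principle. Suppose that $V_n$ are $X$-regular and that, for every $s>0$,
\begin{equation}\label{appr}
\limsup_{q\to\infty}X_q(s;|V-V_n|)+\nu(s;|V-V_n|)\to0\qquad(n\to\infty).
\end{equation}
Then $V$ is $X$-regular. Indeed, the lines over which $V$ is not integrable have measure at most $2\pi\nu(1;|V-V_n|)\to0$. By \eqref{weyl}, $\nu(s;\pm V)<\infty$ and, for small $\delta>0$,
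$$\limsup_qX_q(s;V)\le\nu(s-2\delta;V_n)+o(1)\le\nu(s-3\delta;V)+o(1),\qquad n\to\infty .$$
The lower bound and the case of $-V$ are similar.

Let $V\in C_0^\infty$. By \cite[Theorem 1.6(i),(iii)]{PRV}, the operators $kP_qVP_q$ are uniformly bounded, and $k^{-1}\Tr(kP_qVP_q)^\ell\to(2\pi)^{-1}\int\wt V^\ell\,db\,d\omega$ for all integers $\ell\ge1$. By the Weierstrass theorem, $V$ is $\cQ$-regular. Next, in the coordinates $c=(k+b)\omega$ we have $dc=(k+b)\,db\,d\omega$. The function $I_kV$ is supported in a fixed bounded range of $b$ and converges uniformly to $\wt V(\omega,b)$. So $V$ is $\cC$-regular. By \eqref{weyl} and \eqref{appr}, every $V\in L^1$ is $X$-regular.

Now let $W=|V|$ be $X$-tight. Apply the last statement to $W\one_{\{R<|x|\le R'\}}$ and let $R'\to\infty$. By monotone convergence,
\begin{equation}\label{fatou}
\nu(2s;W_{>R})\le\liminf_{q\to\infty}X_q(s;W_{>R}).
\end{equation}
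Hence \eqref{appr} holds for $V_n=V_{\le n}\in L^1$.

(ii) For $u>0$ put $e_q(u;V)=\inf\{s>0:X_q(s;V)\le u\}$, and define $e(u;V)$ in the same way from $\nu$. If $X=\cQ$, then $e_q(u;V)$ is the eigenvalue of $kP_qVP_q$ with number $\lfloor uk\rfloor+1$. If $X=\cC$, it is the non-increasing rearrangement of $I_kV$ for the measure $dc/2\pi k$. Let $V'=V_{\le R}$ and $V''=V_{>R}$. We claim that for $\eps,L\in k^{-1}\mathbb N$,
\begin{equation}\label{kyfan}
\int_\eps^{\eps+L}e_q(u;V')\,du+\int_\eps^{2\eps}e_q(u;V'')\,du\le\int_\eps^{2\eps+L}e_q(u;V)\,du .
\end{equation}
For $X=\cQ$, let $T=T'+T''$ be the compressions of the three operators to the orthogonal complement of the top $\eps k$ eigenvectors of $kP_qVP_q$. Choose a subspace of dimension $(L+\eps)k$ which contains the top $Lk$ eigenvectors of $T'$ and the top $\eps k$ eigenvectors of $T''$. By positivity and interlacing, the trace of $T$ over this subspace is at least $k$ times the left side of \eqref{kyfan}. By Ky Fan's principle, it is at most $k$ times the right side. For $X=\cC$, argue in the same way with sets of $dc/2\pi k$-measure $\eps$ and $L$ on which the respective functions are largest, and with integrals in place of traces.

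By monotonicity in $u$, \eqref{kyfan} gives
$$\eps\,e_q(2\eps;V'')\le\int_\eps^{\eps+L}\bigl(e_q(u;V)-e_q(u;V')\bigr)du+\eps\,e_q(L;V).$$
Both $V$ and $V'$ are $X$-regular. So $e_q\to e$ for each of them at the points of continuity of $e$, and $e(u;V)$ is finite for $u>0$ and tends to zero as $u\to\infty$. Approximating arbitrary $\eps,L>0$ by elements of $k^{-1}\mathbb N$, we obtain
$$\limsup_{q\to\infty}e_q(3\eps;V_{>R})\le\frac1\eps\int_\eps^{\eps+L}\bigl(e(u;V)-e(u;V_{\le R})\bigr)du+e(L/2;V).$$
The integral tends to zero as $R\to\infty$, by monotone convergence. Then let $L\to\infty$. Thus, given $\eps,s>0$, we have $\limsup_qX_q(s;V_{>R})\le3\eps$ for all large $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
For an admissible $W\ge0$ and large $q$, Lemma~\ref{L:red} gives $N_q^-(s)=0$ and
\begin{equation}\label{pos}
\cQ_q\Bigl(\frac s{1-\eta_q};W\Bigr)\le k^{-1}N_q^+(s)\le\cQ_q\Bigl(\frac s{1+\eta_q};W\Bigr).
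\end{equation}
So (a) says that $W$ is $\cQ$-regular, and it implies (c) by Proposition~\ref{P:tight}(ii).

Assume (c) and let $|V|\le W$. Then $V$ is admissible, and both $V$ and $|V|$ are $\cQ$-regular by Proposition~\ref{P:tight}(i). For any $\delta,M>0$,
$$\limsup_q\cQ_q(\delta;\eta_q|V|)\le\nu(M;|V|),$$
and the right side tends to zero as $M\to\infty$. By Lemma~\ref{L:red} and \eqref{weyl},
$$\cQ_q(s+\delta;\pm V)-o(1)\le k^{-1}N_q^\pm(s)\le\cQ_q(s-\delta;\pm V)+o(1).$$
This proves (b), which obviously implies (a).

Conditions (d) and (e) are equivalent by Proposition~\ref{P:tight}. Finally, let $W$ be moderate and put $\chi_R=\min\{1,e^{|x|-R}\}$. Then
$$W_{>R}\le W\chi_R,\qquad W\chi_{R'}\le W_{>R}+e^{R-R'}W_{\le R}\quad(R'>R).$$
By \eqref{weyl}, $W_{>R}$ may therefore be replaced by $W\chi_R$ in the definition of tightness. The functions $W\chi_R$ are moderate with the same constant $eC_0$, so Theorem~\ref{T:tech}(iii) shows that (c) and (e) are equivalent. \qed

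\subsection{Proof of Theorem~\ref{T2}}
We check that $|V|$ is $\cQ$-tight. Replacing $W_1$ and $W_3$ by their minima with $|V|$, we may assume that they lie in $\cV$. If $W\in L^{3/2,3}$, then $\norm{W_{>R}}_{3/2,3}\to0$ as $R\to\infty$. Likewise, the $L^2$ norm of the Radon transform of $(W_3)_{>R}$ tends to zero. So $W_1$ and $W_3$ are $\cQ$-tight by Theorem~\ref{T:tech}(i),(ii).

For $W_2$, put $g_1(r)=\sum_{n\ge0}e^{-n}g((r-n)_+)\ge g(r)$. This function is bounded, non-increasing and integrable, and $g_1((r-1)_+)\le e\,g_1(r)$. Thus $W=g_1(|x|)$ is moderate and admissible. A circle meets a disc of radius $r$ in length at most $2\pi r$, so the layer cake formula gives
$$\sup_{k,c}I_kW_{>R}(c)\le\int_0^\infty\min\{g_1(r),g_1(R)\}\,dr\to0\qquad(R\to\infty).$$
So $W$ satisfies (e), and hence (c), of Theorem~\ref{T1}. Therefore $W_2$ is $\cQ$-tight. \qed

\section{Counterexamples and proof of Theorem~\ref{T3}}\label{s4}

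By \eqref{pos}, it suffices in each case to show that $\limsup_q\cQ_q(s;V)=\infty$ for some $s>0$. By the argument for \eqref{fatou}, this holds if $\nu(2s;V)=\infty$. Part (ii) follows at once, since $\wt V\equiv\infty$ for $V(x)=g(|x|)$.

\subsection{Rectangles: part (i)}
For $j\ge0$ let $h_j=U(2^{j+1})$; then $\sum4^jh_j^3=\infty$. Take disjoint axis-parallel rectangles $\Pi_j$, centred on the $x_2$-axis, of length $L_j=1/h_j$ and height $\delta_j=\min\{2^jh_j,L_j\}$. Put $V=\sum h_j\one_{\Pi_j}$. This potential is bounded and admissible, and $V^*\le U$ because $|\Pi_j|\le2^j$.

The lines which cross both vertical sides of $\Pi_j$ form a set of measure at least
$$c\,\delta_j^2/L_j=c\min\{4^jh_j^3,1/h_j\},$$
and $\wt V\ge1/2\pi$ on this set. These sets are disjoint, since such a line meets the $x_2$-axis inside $\Pi_j$. Hence $\nu(s;V)=\infty$ for $s<1/2\pi$.

\subsection{Annuli: part (iii)}
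For $j\ge1$ let $q_j=16^j$, $k_j=\lambda_{q_j}^{1/2}$ and $w_j=jk_j^{1/2}$. Put
$$V_j=k_j^{-1}\one_{\{||x|-k_j|\le w_j\}},\qquad V=e^{-|\cdot|}*\sum_jV_j .$$
Then $V$ is moderate, bounded, and tends to zero at infinity. Computing the length of a chord gives
$$\wt V_j(\omega,b)\le Cw_j\bigl(k_j\max\{d,w_j\}\bigr)^{-1/2},\qquad d=k_j+w_j-|b|\ge0,$$
while $\wt V_j=0$ for $d<0$. For $2<\ell\le\infty$ it follows that
$$\norm{\wt V_j}_{L^\ell}\le C_\ell\,w_j^{1/2+1/\ell}k_j^{-1/2}\le C_\ell\,j\,k_j^{1/(2\ell)-1/4},$$
which is summable. Convolution with $e^{-|\cdot|}$ acts on the Radon transform as convolution in $b$ with a fixed integrable function. So $\wt V\in L^\ell$.

On the other hand, $I_{k_j}V(c)>c_0$ for $|c|\le w_j/2$, with an absolute $c_0>0$. Hence $\cC_{q_j}(c_0;V)\ge j^2/8$, and Theorem~\ref{T:tech}(iii) completes the proof.

\subsection{Riesz products: part (iv)}
\begin{lemma}\label{L:riesz}
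There is $c_1>0$ such that for every $N\ge1$ and all sufficiently large $q$ one can find $U\in C_0^\infty(\R^2)$ with $0\le U\le N^{-1/2}$,
$$\int_\Gamma U\,ds\le13N^{-1/2}\ \text{ for every circle }\Gamma,\qquad\text{and}\qquad\norm{kP_qUP_q}\ge c_1 .$$
\end{lemma}

\begin{proof}
Let $L=2^N$ and $\Pi=[-L,L]\times[-1,1]$. Choose unit vectors $n_0,\dots,n_N$ within distance $1/L$ of $(0,1)$, so that $|n_j\cdot x|\le2$ on $\Pi$. For $\sigma\in\{-1,0,1\}^N$ put
$$\xi_\sigma=\sum_{j=1}^N\sigma_j(n_j-n_0)^\perp .$$
We may require that $\xi_\sigma\ne0$ for $\sigma\ne0$, and that $\xi_\sigma,\xi_{\sigma'}$ are linearly independent whenever $\sigma,\sigma'\ne0$ and $\sigma'\ne\pm\sigma$. Indeed, in the latter case some minor $\sigma_i\sigma_j'-\sigma_j\sigma_i'$ is non-zero. Taking $n_l=n_0$ for $l\ne i,j$ shows that the analytic function $\det(\xi_\sigma,\xi_{\sigma'})$ of $n_0,\dots,n_N$ does not vanish identically. So a generic choice works.

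Let $u_j=\psi_{q,kn_j}$. Below, $N$ and the $n_j$ are fixed and $q\to\infty$. On the disc $D=\{|x|\le2L\}$ we have $u_j=|u_j|e^{iS_j}$, where $S_j(x)=\frac k2n_j^\perp\cdot x-q\arg(x-kn_j)$. By differentiation and \eqref{pq}, uniformly on $D$,
\begin{equation}\label{wkb}
\nabla S_j=kn_j^\perp+O(1),\qquad k|u_j(x)|^2\to(2\pi^{3/2})^{-1}e^{-(n_j\cdot x)^2}.
\end{equation}
Fix a non-zero $\beta\in C_0^\infty(-1,1)$ with $0\le\beta\le1$, and define
$$U=a\prod_{j=1}^N\bigl(1+\cos(S_j-S_0)\bigr),\qquad a(x)=N^{-1/2}L^{-1}\beta(x_1/L)\beta(x_2).$$
Then $0\le U\le N^{-1/2}$. Expanding the product gives
$$U=\sum_\sigma2^{-|\sigma|}a_\sigma(x)e^{ik\xi_\sigma\cdot x},\qquad|\sigma|=\sum_j|\sigma_j|,$$
where $|a_\sigma|=a$ and, by \eqref{wkb}, the $a_\sigma$ are bounded in $C^1$ uniformly in $q$.

\emph{Integrals over circles.} Let $\Gamma$ have radius $r$. There is $r_0$, independent of $q$, such that for $r\ge r_0$ the set $\Gamma\cap D$ is empty or an arc with almost constant tangent. Then, for all $\sigma\ne0$ except at most one pair $\pm\sigma$, the derivative of $\xi_\sigma\cdot x$ along this arc is bounded away from zero, uniformly in $\Gamma$. Integration by parts shows that these terms contribute $O(k^{-1})$. For $r\le r_0$, van der Corput's lemma shows that every term with $\sigma\ne0$ contributes $O(r(kr)^{-1/2})=O(k^{-1/2})$. The term $\sigma=0$ and the exceptional pair have total weight at most $2$, and the length of $\Gamma\cap\Pi$ is at most the perimeter $4L+4\le6L$. So $\int_\Gamma U\,ds\le12N^{-1/2}+o(1)$, uniformly in $\Gamma$.

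\emph{The norm.} For $1\le j\le N$ we have $\jap{Uu_0,u_j}=\int U|u_0||u_j|e^{i(S_0-S_j)}$. In the expansion of $U$, only the $j$th basis vector $\sigma$ has $\xi_\sigma=(n_j-n_0)^\perp$. All other terms oscillate, so by \eqref{wkb},
$$\lim_{q\to\infty}k\jap{Uu_0,u_j}=\frac1{4\pi^{3/2}}\int a(x)e^{-((n_0\cdot x)^2+(n_j\cdot x)^2)/2}dx\ge2c_1N^{-1/2},$$
where $c_1>0$ depends only on $\beta$. The vectors $u_j\in\Ran P_q$ are asymptotically orthonormal, so $\norm{u_1+\dots+u_N}\to N^{1/2}$. Testing $kP_qUP_q$ on $u_0$ and $u_1+\dots+u_N$ gives $\liminf_q\norm{kP_qUP_q}\ge2c_1$.
\end{proof}

For each $N$ take $q_N\ge N$ and $U_N$ as in the lemma. Put $k_N=\lambda_{q_N}^{1/2}$, and let $v_N$ be a top normalised eigenvector of $P_{q_N}U_NP_{q_N}$. The potential $V$ will be a sum of translates of the $U_N$, with $M_N=\lceil Nk_N\rceil$ copies of each. Enumerate the copies in order of increasing $N$. Centre the $i$th copy, and a closed disc $D_i$ containing its support, at $y_i=(\tau_i,\tau_i^2)$. We choose the $\tau_i$ successively, so large that:
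\begin{enumerate}[(1)]
\item the projections of the discs to the $x_1$-axis are disjoint;
\item no line meets three discs, and no circle meets four;
\item $|\jap{t_{y_i}v_N,t_{y_l}v_N}|\le1/(2M_N)$ for any two copies $i\ne l$ of the same $U_N$.
\end{enumerate}
This is possible. The lines meeting two earlier discs form a compact family of non-vertical lines, so they miss $D_i$ when $\tau_i$ is large. The circles meeting three earlier discs have bounded radii, since otherwise a limiting line would meet all three; so they too miss $D_i$. Finally, $t_yv_N\to0$ weakly as $|y|\to\infty$.

The resulting $V\ge0$ is smooth and tends to zero at infinity. By (2), the integrals of $V_{>R}$ over circles tend to zero uniformly as $R\to\infty$. So $V$ is $\cC$-tight, and obeys the classical law by Proposition~\ref{P:tight}(i). However, for $q=q_N$,
$$kP_qVP_q\ge c_1\sum_i|t_{y_i}v_N\rangle\langle t_{y_i}v_N| ,$$
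where the sum is over the copies of $U_N$. By (3), the right side has $M_N$ eigenvalues not smaller than $c_1/2$. Thus $\cQ_{q_N}(c_1/3;V)\ge N$. \qed

\section{Proof of Theorem~\ref{T4}}\label{s5}

For $U\in\cV$ put $U^\circ=\jap U(\cdot,1)$ and
$$Y_q(s;U)=k^{-2}n_+\bigl(s;P_qU(\cdot/k)P_q\bigr),\qquad y(s;U)=(2\pi)^{-1}|\{U^\circ>s\}| .$$
Both functions satisfy \eqref{weyl} and vanish if $\norm U_{L^\infty}\le s$.

\emph{Step 1: $Y_q(s;U)\to y(s;U)$ at the points of continuity of $y$.} Every $U\in\cV$ is the sum of a $C_0^\infty$ function, a function small in $L^1$, and a function small in $L^\infty$. By the approximation argument of Proposition~\ref{P:tight}(i), we may assume $U\in C_0^\infty$. Let $\gamma_j^k=k^2\gamma_j(k\,\cdot)$. By Lemma~\ref{L:LLL},
$$Y_q(s;U*\gamma_0^k)=k^{-2}n_+\bigl(s;P_0(U*\gamma_q^k)(\cdot/k)P_0\bigr).$$
By \eqref{pq}, $U*\gamma_0^k\to U$ and $U*\gamma_q^k\to U^\circ$ in $L^1$. In view of \eqref{weyl}, it remains to treat $P_0U^\circ(\cdot/k)P_0$. After a dilation, this is the Toeplitz operator with symbol $U^\circ\in C_0^\infty$ on the lowest Landau level of the field $k^2$. Its norm is bounded, and Raikov's strong field limit (\cite{R}; see also \cite[Section 1.5.2]{PRV}) states that
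$$k^{-2}\Tr\bigl(P_0U^\circ(\cdot/k)P_0\bigr)^\ell\to(2\pi)^{-1}\int(U^\circ)^\ell,\qquad\ell=1,2,\dots$$
The claim follows by the Weierstrass theorem.

\emph{Step 2.} Let $U_q=k^\rho V(k\,\cdot)$. Then $|U_q|,|\VV|\le C|x|^{-\rho}$; in particular $\VV\in\cV$, since $0<\rho<2$. We claim that
\begin{equation}\label{neg}
Y_q\bigl(s;\pm(U_q-\VV)\bigr)\to0\qquad\text{for every }s>0 .
\end{equation}
The part of $U_q-\VV$ in $\{|x|<\delta\}$ is $O(\delta^{2-\rho})$ in $L^1$, and the part in $\{|x|>1/\delta\}$ is $O(\delta^\rho)$ in $L^\infty$. So it suffices to treat the remaining part $f_q$ for fixed $\delta$. The $f_q$ are uniformly bounded, have a common compact support, and tend to zero weakly. Hence their unitary Fourier transforms $\mathcal Ff_q$ are bounded in $L^2$ and tend to zero locally uniformly.

Let $\ell_q(\zeta)=\mathrm L_q(|\zeta|^2/2)e^{-|\zeta|^2/4}$, where $\mathrm L_q$ is the Laguerre polynomial. Then $\ell_q=2\pi\mathcal F\Psi_q$ by \cite[(3.6)]{PRV}, and the Weyl symbol recalled before Lemma~\ref{L:LLL} gives
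$$k^{-2}\norm{P_qf_q(\cdot/k)P_q}_2^2=\frac1{2\pi}\int|\mathcal Ff_q(\zeta)|^2\,\ell_q(\zeta/k)^2\,d\zeta .$$
The classical bounds for Laguerre functions \cite[Lemma 1.5.3]{Th} give
$$|\ell_q(\zeta/k)|\le C\min\{1,|\zeta|^{-1/2}+k^{-2/3}\}.$$
Splitting the integral at $|\zeta|=M$, and letting $q\to\infty$ and then $M\to\infty$, we see that it tends to zero. This proves \eqref{neg}.

\emph{Step 3.} Since $\eta_q|U_q|\le C\eta_q|x|^{-\rho}$, we also have $Y_q(s;\eta_q|U_q|)\to0$ for all $s>0$. Apply Lemma~\ref{L:red} with $z=sk^{-\rho}$ and use \eqref{weyl}, \eqref{neg} and Step 1. It follows that the number of eigenvalues of $\pm(H-\lambda_q)$ in $(sk^{-\rho},1)$, divided by $k^2$, tends to $y(s;\pm\VV)<\infty$ at every point of continuity. Integrating against $\varrho$ gives the theorem. \qed

\end{document}
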